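\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\slfv{S$\Lambda$FV}

\begin{document}
\title{The Rate of Adaptation in the Spatial $\Lambda$-Fleming-Viot Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a population on a line adapts when mutation continually supplies new selected variation. The population follows the spatial $\Lambda$-Fleming-Viot process, and log-fitness mutates along lineages by small steps, with variance $D$ per unit time. At impact one, selection adds an amount of order $D^{3/4}$ to the rate of increase of mean log-fitness, up to a factor $\sqrt{\log(1/D)}$. This holds uniformly over long times and large habitats. In every dimension, and for every impact, selection adds only $o(\sqrt D)$, so weak selection cannot reverse a deleterious mutational bias however large the population. When beneficial mutations are rare, we find the rate of adaptation on the line with its exact leading constant.
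\end{abstract}

\section{Introduction}

In one spatial dimension, genetic drift keeps different types apart, and natural selection can act only where they meet. \citet{EFS} made this precise for the spatial $\Lambda$-Fleming-Viot process ({\slfv}) with two types and impact one. They showed that the potential ancestral lineages rescale to the Brownian net of \citet{SS}, so that a selection coefficient $s$ is first felt after a time of order $s^{-2}$. Their aim, pursued in the plane by \citet{EFPS}, was to learn how far spatial structure impedes selection, and when selection leaves a mark on genetic variation. The net has since been obtained from lattice walks that can cross \citep{SSY} and extended to allow killing \citep{NRS}.

That theory concerns a fixed, finite set of types. In an asexual population, mutation creates new types without end, and they compete. The efficacy of selection is then measured by the \emph{rate of adaptation}, the speed at which mean log-fitness increases. For a well-mixed population of size $N$ this is much studied. \citet{YEC} proved that the rate tends to infinity with $N$ whenever a positive proportion of mutations is beneficial, and \citet{Sch} obtained sharp asymptotics. When mutations are frequent and small, with variance $D$ per unit time, selection is predicted to contribute about $D^{2/3}(\log N)^{1/3}$ \citep{TLK,NH}.

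Space is expected to change this picture. From scaling arguments and simulations, \citet{MH} predicted a speed limit that does not depend on the size of the habitat. On a line, with rare beneficial mutations, it should be proportional to the square root of the mutation rate. \citet{OK} related the fitness profile to polynuclear growth and the KPZ class, and \citet{PKK} argued that rare beneficial mutations cannot stop Muller's ratchet in a spatial population. The closest rigorous work known to us treats the waiting time for several mutations when clones spread deterministically \citep{FLS}, or limits of high population density \citep{MOP}. We know of no rigorous determination of the rate of adaptation under local genetic drift.

Our main result, Theorem~\ref{main}, gives one in the setting of \citet{EFS}: with frequent, small mutations, selection contributes $D^{3/4}$, up to a logarithmic factor. We are not aware that this exponent has been predicted. It follows that genealogies remain neutral for times up to about $D^{-1/2}$. Theorem~\ref{general} gives a speed limit in every dimension and for every impact. It also shows that adaptation is faster in the plane than on the line, by a power of $D$. Theorem~\ref{rare} proves the square root law for rare mutations and identifies its constant.

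The model is not monotone, and its potential ancestry branches at a rate of order one, so neither subadditivity nor the Brownian net applies. We work instead with the likelihood of the true genealogy. The idea of treating selection as a change of measure goes back to \citet{Daw}, and \citet{MMR} used it for strongly stochastic fronts with two types. Our new step is to condition on the genealogy and study the law that this induces on the mutations along one lineage.

Section~\ref{sec:model} defines the model and explains the exponent heuristically. The results are stated in Section~\ref{sec:results}. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Sections~\ref{sec:lineage}--\ref{sec:upper}. Section~\ref{sec:rare} treats rare mutations, and Section~\ref{sec:open} lists what remains open.

\section{The {\slfv} with recurrent mutation and its genealogy}\label{sec:model}

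\subsection{The model}

The habitat is $\R^d$, or a $d$-dimensional torus of side $L>4\mathcal R$. Fix an impact $\upsilon\in(0,1]$ and a non-zero finite measure $\mu$ on $[r_0,\mathcal R]$, where $0<r_0\le\mathcal R<\infty$. The \emph{type} of an individual is its log-fitness. Mutation is described by a real L\'evy process $Y$ whose jumps have absolute value at most $s$. We write
\[
b=\E Y_1,\qquad D=\operatorname{Var}Y_1,\qquad \ell=\log(1/D).
\]
For example, if mutations of effect $\pm s$ occur at total rate $u$, then $D=us^2$. Brownian mutation, with $s=0$, is also allowed. Let $p(\Delta)=e^\Delta/(1+e^\Delta)$.

\begin{defn}\label{def:model}
The state $w_t(x,\cdot)$ is the distribution of types at $x$ at time $t$, and $w_0(x,\cdot)=\delta_0$. Between events, each $w_t(x,\cdot)$ evolves under the transition semigroup of $Y$. Events $(x,t,r)$ form a Poisson point process with intensity $dx\otimes dt\otimes\mu(dr)$. At an event, with closed ball $B=B(x,r)$:
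\begin{enumerate}
\item Two potential parents are placed at independent uniform points $z_1,z_2\in B$. Their types $H_1,H_2$ are drawn independently from $w_{t-}(z_1,\cdot)$ and $w_{t-}(z_2,\cdot)$.
\item Potential parent $i$ becomes the parent with probability $e^{H_i}/(e^{H_1}+e^{H_2})$. Thus the first is chosen with probability $p(\Delta)$, where $\Delta=H_1-H_2$.
\item The type $H$ of the parent is called the type of the event, and we set $w_t(y,\cdot)=(1-\upsilon)w_{t-}(y,\cdot)+\upsilon\delta_H$ for $y\in B$.
\end{enumerate}
\end{defn}

With no mutation, and two types that differ by $s$, this is the process of \citet{EFS} with selection parameter $\tanh(s/2)$.

Throughout, $c$ and $C$ denote positive constants that depend only on $d,\upsilon,\mu$, and that may change from line to line.

\subsection{Pedigrees, lineages and clones}\label{sec:ped}

The process can be built by looking backwards. Given a potential parent, go back through the events that cover its location. Declare each, independently with probability $\upsilon$, to be its birth event, and stop at the first success. Join the potential parent to its birth event by an \emph{edge}, whose \emph{duration} is the time elapsed. If time $0$ is reached first, the edge leads instead to a \emph{source}, whose type is an independent sample from $w_0$ at that location. We call the resulting graph the \emph{pedigree}. Its law involves neither selection nor mutation.

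Each edge $\epsilon$, of duration $t_\epsilon$, carries an independent increment $J_\epsilon$ distributed as $Y_{t_\epsilon}$. The type of a potential parent is the type of its birth event, or source, plus this increment. Parents are then chosen in order of time. The \emph{lineage} of an individual follows its own edge and then the chosen edge of each event that it meets. The same construction can be started at any time $t_0$ from $w_{t_0}$, and the pedigree after $t_0$ is independent of $w_{t_0}$.

A \emph{chain} is a sequence of events, at increasing times, in which consecutive balls intersect. The events on a path of the pedigree form a chain. Let $c_*$ be the total mass of $\mu$ times the volume of a ball of radius $2\mathcal R$.

\begin{lemma}\label{chains}
Let $I$ be a ball of radius $\varrho\ge0$. The probability that a given time interval of length $T$ contains a chain of $j$ events whose first or last ball meets $I$ is at most $2(1+\varrho/\mathcal R)^d(c_*T)^j/j!$.
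\end{lemma}
\begin{proof}
The centres of consecutive events are within $2\mathcal R$ of each other. The stated quantity therefore bounds the expected number of such chains.
\end{proof}

In particular, each individual has finitely many potential ancestors, so the construction is well defined. The number of paths leading back from it has all moments, and hence so does its type.

The \emph{clone} of an event, at a later time, consists of the individuals whose lineage passes through that event.

\begin{lemma}\label{clones}
Let $d=1$ and $\upsilon=1$. However the parents are chosen, the clone of an event $e$ occupies an interval, which may be empty or the whole circle. The successive events that cover its left endpoint form, together with $e$, a chain. The same holds for the right endpoint.
\end{lemma}
\begin{proof}
Suppose that the clone is an interval $I$ and an event with ball $B$ occurs. If the parent is in $I$, then $B$ meets $I$ and the clone becomes $I\cup B$. Otherwise $B\not\subset I$ and the clone becomes $I\setminus B$. Both sets are intervals. An endpoint that is covered either disappears or moves to an endpoint of $B$, and so lies in the ball of the next event to cover it.
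\end{proof}

\subsection{The scaling}

Here is a heuristic argument for the exponent. On a line, and without selection, two neighbouring lineages fail to coalesce within time $T$ with probability of order $T^{-1/2}$. When they do fail, their types differ by about $\sqrt{DT}$. The local variance in type is therefore of order $D\sqrt T$ after time $T$, and by Fisher's fundamental theorem this is the rate of gain due to selection.

A boundary across which the type jumps by $\sqrt{DT}$ has a drift of that order. Over time $T$, this drift matches the diffusive displacement $\sqrt T$ when $T=D^{-1/2}$. From then on, selection should remove variation as fast as mutation creates it. The gain is thus $D\sqrt T=D^{3/4}$. The argument needs many mutations to contribute to $\sqrt{DT}=D^{1/4}$, that is, $s\lesssim D^{1/4}$.

\section{The rate of adaptation}\label{sec:results}

\subsection{Mean fitness}

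Define
\[
m(t)=\E\int y\,w_t(0,dy),\qquad V_t=\frac{m(t)}t .
\]
Choices of parent depend only on differences of types. Replacing $Y_t$ by $Y_t-bt$ therefore subtracts $b$ from $V_t$ and changes nothing else. \emph{In Sections~\ref{sec:lower}--\ref{sec:upper} we take $b=0$.}

Let $\psi(\Delta)=(\Delta/2)\tanh(\Delta/2)\ge0$. Given $H_1$ and $H_2$, the expected type of the parent is $(H_1+H_2)/2+\psi(\Delta)$. By translation invariance $\E H_i=m(t)$, and we obtain Fisher's theorem in the form
\begin{equation}\label{fisher}
m'(t)=b+\upsilon\int |B(0,r)|\,\E\,\psi(\Delta_{r,t})\,\mu(dr),
\end{equation}
where $\Delta_{r,t}$ is the difference of types at an event of radius $r$ at time $t$. In particular, $m(t)-bt$ is non-decreasing.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let $d=1$ and $\upsilon=1$. There are $D_0,L_0,c,C>0$, depending only on $\mu$, with the following property. Suppose that $0<D\le D_0$ and $s\le D^{1/4}/\log(1/D)$, and that the habitat is $\R$ or a circle of length $L\ge L_0D^{-1/4}$. Then, for all $t\ge D^{-1/2}$,
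\[
c\,D^{3/4}\;\le\;V_t-b\;\le\;C\,D^{3/4}\sqrt{\log(1/D)} .
\]
\end{theorem}

The theorem covers the usual weak selection limit, in which the mutation rate is fixed and all effects are multiplied by $s\to0$. There the gain due to selection is $s^{3/2+o(1)}$.

\begin{remark}
The proof of the lower bound needs only $s\le D^{1/4}$. The proof of the upper bound uses $D$ only as an upper bound for $\operatorname{Var}Y_1$, so it may be applied with $D\ell^5$ in place of $D$. Hence $V_t-b=D^{3/4+o(1)}$ throughout the range $s\le D^{1/4}$.
\end{remark}

The upper bound also limits the effect of selection on the ancestry of a sample.

\begin{cor}\label{genealogy}
In the setting of Theorem~\ref{main}, let $D\to0$, and let $\tau\to\infty$ with $\tau=o(D^{-1/2}\ell^{-1/3})$. Let $t_0$ be uniform on $[0,t]$, where $t\ge D^{-1/2}$. For fixed $x_1,\dots,x_k$, sample individuals at the points $x_i\sqrt\tau$ at time $t_0+\tau$. The total variation distance between the law of their lineages, traced back to time $t_0$, and the corresponding neutral law tends to zero.
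\end{cor}

The next result allows any dimension and any impact, so that lineages may cross.

\begin{theorem}\label{general}
Let $d\ge1$ and $\upsilon\in(0,1]$. There is $D_0>0$, depending only on $d,\upsilon,\mu$, such that the following holds. If $0<D\le D_0$ and $s\le D^{(d+1)/(2d+4)}/\log(1/D)$, then for every habitat and all $t\ge D^{-1/2}$,
\[
0\le V_t-b\le C\,D^{\frac12+\frac1{2d+4}}\sqrt{\log(1/D)} .
\]
If the habitat is $\R^2$, then also $V_t-b\ge c\,D^{2/3}/\log^6(1/D)$.
\end{theorem}

\begin{cor}\label{ratchet}
Fix a non-zero compound Poisson process $Z$ with bounded jumps, and let $Y=sZ$. As $s\to0$, we have $V_t=s\,\E Z_1+o(s)$, uniformly over habitats and over $t\ge D^{-1/2}$.
\end{cor}

This is immediate, since $D$ is proportional to $s^2$. If $\E Z_1<0$ and $s$ is small, fitness therefore declines linearly even in an infinite population, whatever the proportion of beneficial mutations. This is the behaviour predicted by \citet{PKK}, and it is the opposite of what \citet{YEC} found for large well-mixed populations.

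For rare mutations we use the customary variant in which mutation happens at birth. Take $Y=0$, and independently declare each event to be \emph{mutant} with probability $u$, in which case $s$ is added to the type of the parent to give the type of the event. Let the habitat be $\R$ and let $\upsilon=1$. Then $w_t(x,\cdot)=\delta_{sh_t(x)}$ for an integer $h_t(x)$.

Let $\pi(r)$ be the probability that, with no further mutation, an interval of length $2r$ with advantage $s$ over its surroundings survives for ever. Set
\begin{equation}\label{rhov}
\rho=u\int\pi(r)\,\mu(dr),\qquad v=\tfrac23\tanh(s/2)\int r^2\mu(dr).
\end{equation}
Finally, let $\mathcal H_\tau$ be the height of flat polynuclear growth. This is the largest number of points of a Poisson process of intensity $1/2$ on $\R\times(0,\tau)$ that lie on a $1$-Lipschitz path ending at $(0,\tau)$.

\begin{theorem}\label{rare}
Fix $s>0$ and let $u\to0$. Then both $\liminf_{t\to\infty}V_t$ and $\limsup_{t\to\infty}V_t$ are equal to
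\[
(1+o(1))\,s\sqrt{2\rho v}.
\]
Moreover, for each $\tau>0$, $h_{\tau/\sqrt{2\rho v}}(0)$ converges in distribution to $\mathcal H_\tau$.
\end{theorem}

As $\tau\to\infty$, $2(\mathcal H_\tau-\tau)/\tau^{1/3}$ converges to the GOE Tracy--Widom law \citep{BR,PS}. Theorem~\ref{rare} thus confirms the fluctuations predicted by \citet{OK} in the iterated limit $u\to0$, then $\tau\to\infty$.

The chief difficulty in all the upper bounds is that differences in fitness are not bounded. A large step in the fitness profile travels fast, and can carry a lineage a long way. Nor is the dynamics monotone, since raising the type of the less fit potential parent makes it less likely that the fitter one reproduces. We will therefore bound the mutations gained by a lineage uniformly over all initial types.

\section{The lower bounds}\label{sec:lower}

Suppose that selection produces little gain in some region. Then the process there is close in law to the neutral one. But the neutral process builds up local variance, which by \eqref{fisher} produces gain. We now make this quantitative.

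\subsection{Comparison with neutrality}

Fix a bounded region $I$ and times $t_0<t_1$. The \emph{window} is $I\times(t_0,t_1]$. Let $\P^0$ be the law obtained by choosing the parent with a fair coin at each event centred in the window. Let $F$ be the sum of $\psi(\Delta_e)$ over those events.

\begin{lemma}\label{entropy}
We have $\E F\le C|I|\,(m(t_1)-m(t_0))$, and $|\P(A)-\P^0(A)|\le\sqrt{\E F}$ for every event $A$. Consequently, if $\P^0(F\ge f)\ge q$, then $\E F\ge\min(q^2/4,\,fq/2)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{fisher}, since radii are at least $r_0$. The two laws differ only through finitely many choices of parent. The relative entropy of a coin of bias $p(\Delta)$ with respect to a fair coin is at most $(2p(\Delta)-1)^2=\tanh^2(\Delta/2)\le\psi(\Delta)$. By the chain rule, the relative entropy of $\P$ with respect to $\P^0$ is at most $\E F$. Pinsker's inequality gives the second claim. For the third, either $\sqrt{\E F}\ge q/2$ or $\P(F\ge f)\ge q/2$.
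\end{proof}

\begin{lemma}\label{spread}
Let $Y'$ be an independent copy of $Y$, and suppose that $\sigma^2=2D\tau\ge s^2$. Then $\P(|y+Y_\tau-Y'_\tau|\ge\sigma/2)\ge1/16$ for every $y\in\R$.
\end{lemma}
\begin{proof}
The variable $Z=Y_\tau-Y'_\tau$ is symmetric, with variance $\sigma^2$, and $\E Z^4\le3\sigma^4+s^2\sigma^2\le4\sigma^4$. By the Paley--Zygmund inequality, $\P(|Z|\ge\sigma/2)\ge9/64$. By symmetry, at least half of this probability falls where $yZ\ge0$.
\end{proof}

\subsection{The lower bound in Theorem~\ref{main}}

Let $T=D^{-1/2}$, so that $s^2\le DT=1/T$. Fix $t_0\ge0$, and use the window $[-K\sqrt T,K\sqrt T]\times(t_0,t_0+T]$, where $K$ is a large constant. It fits in the habitat if $L_0>2K$. We work under $\P^0$.

At time $t_0$, cut the habitat at $0$ and at $\pm K\sqrt T/2$. Give the pieces different colours, and let colours be inherited. Events cover a boundary between colours at rate $\lambda=\int2r\,\mu(dr)$. If a fraction $\alpha$ of the ball lies to the left of the boundary, then the boundary jumps by $2r(1-\alpha)$ with probability $\alpha$, and by $-2r\alpha$ otherwise. Each boundary is thus a martingale while it stays in the window and away from the others. Let $\mathcal G$ be the event that none of the three moves by more than $K\sqrt T/8$. By Doob's inequality, we can fix $K$ so that $\P^0(\mathcal G)\ge3/4$.

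Call an event \emph{straddling} if it occurs in $(t_0+T/2,t_0+T]$ and its potential parents lie on opposite sides of the middle boundary. Such events occur at rate $\lambda/3$. For small $D$, therefore, with probability at least $1/2$, $\mathcal G$ holds and there are at least $\lambda T/12$ straddling events.

Condition on $w_{t_0}$, on the pedigree after $t_0$, and on the coins tossed in the window. This determines $\mathcal G$ and, on $\mathcal G$, the straddling events. On $\mathcal G$, the two lineages of a straddling event $e$ have different colours and stay between the outer boundaries. So they are disjoint back to time $t_0$, and are determined by the conditioning. Thus $\Delta_e$ is the difference of two source types plus an independent copy of $Y_\tau-Y'_\tau$, for some $\tau\in[T/2,T]$.

By Lemma~\ref{spread}, $|\Delta_e|\ge\frac12T^{-1/2}$ with conditional probability at least $1/16$. Hence, with conditional probability at least $1/32$, this inequality holds for at least a fraction $1/32$ of the straddling events. Each of them contributes at least $c/T$ to $F$. We conclude that $\P^0(F\ge c)\ge1/64$.

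Lemma~\ref{entropy} now gives $m(t_0+T)-m(t_0)\ge cT^{-1/2}$. Since $t_0$ was arbitrary and $m$ is non-decreasing, $V_t\ge cT^{-3/2}=cD^{3/4}$ for all $t\ge T$. \qed

\subsection{The lower bound in the plane}

Let $T=D^{-1/3}$. The hypothesis of Theorem~\ref{general} implies that $s^2\le DT=T^{-2}$. Use the window $B(0,\ell\sqrt T)\times(t_0,t_0+T]$. Consider the events centred in $B(0,\sqrt T)$ during the second half of this time interval. Their number is Poisson, with mean of order $T^2$.

We first trace back the two lineages of such an event under neutrality. With probability at least $c$, after one unit of time they are distinct and at least $8\mathcal R$ apart. While their distance exceeds $4\mathcal R$, their difference is a random walk with rotation invariant steps of length at most $2\mathcal R$. The logarithm of the distance is then a martingale.

By optional stopping, the distance reaches $K\sqrt T$ before it falls to $4\mathcal R$ with probability at least $c/\ell$. If the constant $K$ is large, it then stays above $4\mathcal R$ for time $T$ with probability at least $1/2$. The chance that either lineage comes within $\mathcal R$ of the edge of the window is at most $C/\ell^2$, by Doob's inequality. So under $\P^0$, with probability at least $c/\ell$, the lineages are disjoint and stay in the window back to time $t_0$.

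Let $N$ count the events considered that have $|\Delta_e|\ge1/(2T)$. As before, Lemma~\ref{spread} gives $\E^0N\ge cT^2/\ell$. Also $\E^0N^2\le CT^4$. The Paley--Zygmund inequality yields $\P^0(F\ge c/\ell)\ge c/\ell^2$. By Lemma~\ref{entropy}, $\E F\ge c/\ell^4$, and so $m(t_0+T)-m(t_0)\ge c/(T\ell^6)$. Hence $V_t\ge cT^{-2}\ell^{-6}=cD^{2/3}\ell^{-6}$ for $t\ge T$. \qed

\section{Mutations along a selected lineage}\label{sec:lineage}

This section contains the key estimate. Space plays no part in it.

A \emph{finite pedigree} consists of finitely many events $1,2,\dots$, each with two edges. Each edge has a duration, and leads back either to an earlier event or to a source. The types of the sources are arbitrary real numbers. The pedigree and these types are fixed, while the increments $J_\epsilon$ and the choices of parent are random, as in Section~\ref{sec:ped}.

Let $\chi_e=1$ if the first edge of $e$ is chosen, and $\chi_e=0$ otherwise. The lineage of $e$ is the lineage of its chosen edge. The \emph{gain} $g_e$ is the sum of the increments along that lineage. For an event $e$ and an edge $\epsilon$, set
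\[
c_{e,\epsilon}=\mathbf 1\{\epsilon\text{ is on the lineage of the first edge of }e\}-\mathbf 1\{\epsilon\text{ is on the lineage of the second}\}.
\]
This depends only on the choices made before $e$. Given the choices,
\begin{equation}\label{linear}
\Delta_e=\text{(a difference of source types)}+\sum_\epsilon c_{e,\epsilon}J_\epsilon .
\end{equation}

We say that the pedigree has \emph{size} $(n,T,W)$ if three conditions hold:
\begin{enumerate}
\item it has at most $n$ events;
\item the total duration of every path is at most $T$;
\item for every edge $\epsilon$, and all possible choices of parents, at most $W$ events $e$ have $c_{e,\epsilon}\neq0$.
\end{enumerate}
So $W$ bounds the number of contests that a single mutation can influence directly.

Put $\eta=1/2500$ and $\kappa=\sqrt{DT}$. The function $\phi(y)=\log\E e^{yY_1}$ satisfies $\phi(0)=\phi'(0)=0$ and
\begin{equation}\label{phi}
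0\le\phi''(y)\le3D\qquad\text{whenever }|y|s\le1 .
\end{equation}

\begin{prop}\label{key}
Consider a finite pedigree of size $(n,T,W)$, with $DTW\le\eta$. Let $z\ge1$ satisfy $sz\le\kappa$. Then, whatever the types of the sources,
\[
\P\big(\max_e|g_e|\ge z\kappa\big)\le10\,n\,e^{-z^2/9}.
\]
\end{prop}

\begin{proof}
Write $a=z\kappa$.

\emph{Step 1: two unlikely events.} By \eqref{phi} and Chernoff's bound with parameter $z/(4\kappa)$, each edge satisfies $\P(|J_\epsilon|>a)\le2e^{-z^2/8}$. Next, define
\[
N_\epsilon(j)=\sum_{e\le j}c_{e,\epsilon}\,\big(\chi_e-p(\Delta_e)\big).
\]
This is a martingale in $j$, and $\sum_ec_{e,\epsilon}^2\le W$. Hoeffding's lemma shows that $\exp(yN_\epsilon(j)-\frac{y^2}8\sum_{e\le j}c_{e,\epsilon}^2)$ is a supermartingale. Hence $\P(\max_j|N_\epsilon(j)|>z\sqrt W)\le2e^{-2z^2}$.

Let $E_j$ be the event that all of the following hold:
\begin{itemize}
\item $j$ is the first event with $|g_j|\ge a$;
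\item $|J_\epsilon|\le a$ and $|N_\epsilon(j)|\le z\sqrt W$ for every edge $\epsilon$ of the events $1,\dots,j$.
\end{itemize}
There are at most $2n$ edges, so it suffices to prove that $\P(E_j)\le2e^{-z^2/9}$. From now on we discard the events after $j$.

\emph{Step 2: the law of the mutations given the genealogy.} Condition on $\chi_1,\dots,\chi_j$, which determine the lineage $\gamma$ of $j$. Condition also on the increments of all edges not in $\gamma$. Call the resulting $\sigma$-field $\mathcal A$.

Given $\mathcal A$, the vector $x=(J_\epsilon)_{\epsilon\in\gamma}$ has a density proportional to $e^{f(x)}$ with respect to its prior product law. Here
\[
f(x)=\sum_{e\le j}\Big(\chi_e\Delta_e(x)-\log\big(1+e^{\Delta_e(x)}\big)\Big),
\]
and $\Delta_e(x)$ is given by \eqref{linear}. Let $\delta_e(x)=\Delta_e(x)-\Delta_e(0)=\sum_{\epsilon\in\gamma}c_{e,\epsilon}x_\epsilon$, and let $\beta=\nabla f(0)$, which is $\mathcal A$-measurable. Since $0\le p'\le1/4$,
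\begin{equation}\label{sandwich}
f(0)+\beta\cdot x-\tfrac18\sum_e\delta_e(x)^2\;\le\;f(x)\;\le\;f(0)+\beta\cdot x .
\end{equation}

\emph{Step 3: the gradient is small.} At the true value of $x$, we have $\partial f/\partial x_\epsilon=N_\epsilon(j)$. Two lineages that share an edge agree from there backwards. So the part of $\gamma$ shared with any other lineage is either empty or the lineage of an event on $\gamma$. It follows that $\delta_e(x)$ is a difference of two terms, each of which is zero or a gain.

On $E_j$, all gains have absolute value at most $2a$. Therefore $|\delta_e(x)|\le4a$, and $|p(\Delta_e(x))-p(\Delta_e(0))|\le a$. Since $\kappa^2W\le\eta$, on $E_j$ we obtain
\begin{equation}\label{grad}
\max_{\epsilon\in\gamma}|\beta_\epsilon|\le z\sqrt W+Wa\le\Lambda:=2\sqrt\eta\,z/\kappa .
\end{equation}
The bound \eqref{grad} is an $\mathcal A$-measurable event. It is thus enough to show that, whenever it holds, $\P(|\sum_\gamma x_\epsilon|\ge a\mid\mathcal A)\le2e^{-z^2/9}$.

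\emph{Step 4: comparison with a product measure.} Let $\Q$ be the prior law of $x$ tilted by $e^{\beta\cdot x}$. Use the upper bound of \eqref{sandwich} in the numerator of the conditional probability. In its denominator, use the lower bound and Jensen's inequality. This gives
\begin{equation}\label{compare}
\P\Big(\big|\sum_\gamma x_\epsilon\big|\ge a\;\Big|\;\mathcal A\Big)\le\Q\Big(\big|\sum_\gamma x_\epsilon\big|\ge a\Big)\exp\Big(\frac18\sum_e\E_\Q\,\delta_e(x)^2\Big).
\end{equation}
Under $\Q$ the coordinates are independent, and $x_\epsilon$ has cumulant generating function $t_\epsilon(\phi(\beta_\epsilon+y)-\phi(\beta_\epsilon))$. Note that $\Lambda s\le1/25$. By \eqref{phi}, for $|y|\le z/(4\kappa)$ this function is at most $t_\epsilon D(3\Lambda|y|+\frac32y^2)$. Taking $y=\pm z/(4\kappa)$, we find
\[
\Q\Big(\big|\sum_\gamma x_\epsilon\big|\ge a\Big)\le2\exp\Big(-z^2\big(\tfrac14-\tfrac32\sqrt\eta-\tfrac3{32}\big)\Big)\le2e^{-z^2/8}.
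\]

For the second factor, let $\tau_e=\sum_{\epsilon\in\gamma}|c_{e,\epsilon}|t_\epsilon$. Then $\tau_e\le T$ and $\sum_e\tau_e\le TW$. Under $\Q$, the variable $\delta_e(x)$ has variance at most $3D\tau_e$, and its mean is at most $3D\Lambda\tau_e$ in absolute value. So
\[
\frac18\sum_e\E_\Q\,\delta_e(x)^2\le\frac{DTW}8\,\big(3+9\kappa^2\Lambda^2\big)\le\frac\eta8\,(3+36\eta z^2)\le\frac{z^2}{100}.
\]
Substituting both estimates in \eqref{compare} completes the proof.
\end{proof}

To iterate in time we need an exponential moment. We obtain it by restarting each time that a large gain appears.

\begin{cor}\label{mgf}
In the setting of Proposition~\ref{key}, suppose also that $14n\le e^{z^2/25}$. Let $\theta=z/(100\kappa)$ and $G=\max(0,\max_eg_e)$. Then $\E e^{\theta G}\le2e^{z^2/100}$.
\end{cor}
\begin{proof}
Let $M$ be the supremum of $\E e^{\theta G}$ over all pedigrees of size $(n,T,W)$ and all source types. It is finite because $G\le\sum_\epsilon|J_\epsilon|$.

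Let $A$ be the event that some $|g_e|\ge a=z\kappa$. On $A$, let $j$ be the first such event, and let $J^*$ be the largest $|J_\epsilon|$ among the edges of the events $1,\dots,j$. Condition on everything up to $j$, and regard those events as sources. The later events form a pedigree of size $(n,T,W)$. If $G'$ is its maximal gain, then $G\le a+J^*+G'$. Therefore
\[
\E e^{\theta G}\le e^{\theta a}+M\,e^{\theta a}\,\E\big[e^{\theta J^*};A\big].
\]
We have $\theta a=z^2/100$. By \eqref{phi}, $\E\max_\epsilon e^{2\theta|J_\epsilon|}\le4ne^{6z^2/10^4}$. The Cauchy--Schwarz inequality and Proposition~\ref{key} show that the coefficient of $M$ is at most $7ne^{-z^2/25}\le1/2$. Hence $M\le e^{z^2/100}+M/2$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{The size of the spatial pedigree}

Consider an individual sampled at the origin at time $t+T$, and trace its pedigree back to time $t$. Let $\mathcal P$ be the finite pedigree formed by its potential ancestors. Let $\mathcal L$ be the length of the longest chain in $(t,t+T]$ whose last ball contains the origin.

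\begin{lemma}\label{size}
There are constants $C_1,C_2$ such that, for all large $T$, the following holds. There is an event $\mathcal G$, determined by the events in $(t,t+T]$, with $\E[2^{\mathcal L};\mathcal G^c]\le1$. On $\mathcal G$, the pedigree $\mathcal P$ has size $(n,T,W)$, where $n=C_2T^{d+1}$ and
\[
W=\begin{cases}2C_1T&\text{if }d=1\text{ and }\upsilon=1,\\ n&\text{in general.}\end{cases}
\]
\end{lemma}
\begin{proof}
Let $I=B(0,2\mathcal RC_1T)$. Let $\mathcal G$ be the event that at most $n$ events have a ball meeting $I$, and that every chain whose first or last ball meets $I$ has fewer than $C_1T$ events. Choose $C_1$ large and then $C_2$ large. By Lemma~\ref{chains} and a Poisson tail bound, $\P(\mathcal G^c)\le e^{-5c_*T}$ for large $T$. Lemma~\ref{chains} also gives $\E4^{\mathcal L}\le2e^{4c_*T}$. The bound on $\E[2^{\mathcal L};\mathcal G^c]$ follows from the Cauchy--Schwarz inequality.

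On $\mathcal G$, the ball of every event of $\mathcal P$ meets $I$. So there are at most $n$ such events, and we may always take $W=n$.

Now let $d=1$ and $\upsilon=1$, and let $\epsilon$ be an edge of the event $e_0$. Suppose that $c_{e,\epsilon}\neq0$ for some $e\neq e_0$. Then exactly one potential parent of $e$ lies in the clone of $e_0$, so $e$ covers an endpoint of that clone. By Lemma~\ref{clones}, all such events lie, together with $e_0$, on two chains that start at $e_0$. This holds for all choices of parents, and so we may take $W=2C_1T$.
\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{general}}

Only the upper bounds remain. With $W$ as in Lemma~\ref{size}, choose $T$ so that $DTW=\eta$. Then
\[
T\asymp D^{-1/2}\quad\text{for Theorem~\ref{main}},\qquad T\asymp D^{-1/(d+2)}\quad\text{for Theorem~\ref{general}}.
\]
Correspondingly, $\kappa\asymp D^{1/4}$ or $\kappa\asymp D^{(d+1)/(2d+4)}$. In both cases, $n\le C/D$ and $T\le CD^{-1/2}$.

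Take $z=8\sqrt\ell$ and $\theta=z/(100\kappa)$. For small $D$, the hypothesis on $s$ gives $sz\le\kappa$, and we also have $14n\le e^{z^2/25}$. So Corollary~\ref{mgf} applies to $\mathcal P$ on $\mathcal G$. Define
\[
\Psi(t)=\E\int e^{\theta y}\,w_t(0,dy).
\]
Let $H$ be the type of the sampled individual, so that $\Psi(t+T)=\E e^{\theta H}$. Condition on the pedigree in $(t,t+T]$, which is independent of $w_t$. By translation invariance, the type $H'$ of each source then satisfies $\E e^{\theta H'}=\Psi(t)$.

On $\mathcal G$ there are at most $2n+1$ sources. The type $H$ is at most the sum of three terms: the largest source type, the maximal gain $G$ in $\mathcal P$, and the independent increment on the individual's own edge. We apply Corollary~\ref{mgf} conditionally on the source types, and bound the exponential of their maximum by a sum.

On $\mathcal G^c$, we bound $e^{\theta H}$ by the sum over all paths of the pedigree. There are at most $2^{\mathcal L}$ of these. Since $T\phi(\theta)\le z^2/1000$, the two cases together give
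\[
\Psi(t+T)\le\Psi(t)\,e^{z^2/1000}\Big(2(2n+1)e^{z^2/100}+\E[2^{\mathcal L};\mathcal G^c]\Big)\le e^{C\ell}\,\Psi(t).
\]
Now $\Psi(0)=1$. By Jensen's inequality, $m(jT)\le Cj\ell/\theta\le Cj\sqrt{DT\ell}$ for every $j\in\mathbb N$. As $m$ is non-decreasing,
\[
V_t\le C\sqrt{D\ell/T}\qquad\text{for all }t\ge D^{-1/2}.
\]
Substituting the two values of $T$ gives the two upper bounds. \qed

\subsection{Proof of Corollary~\ref{genealogy}}

Apply Lemma~\ref{entropy} with the window $[-K\sqrt\tau,K\sqrt\tau]\times(t_0,t_0+\tau]$. Since $\int_0^t(m(t_0+\tau)-m(t_0))\,dt_0\le\tau\,m(t+\tau)$, the average of $\E F$ over $t_0$ is at most
\[
CK\tau^{3/2}\,\frac{m(t+\tau)}t\le CK\tau^{3/2}D^{3/4}\sqrt\ell\longrightarrow0 .
\]
Under $\P^0$, the lineages are neutral until one of them comes within $\mathcal R$ of the edge of the window. For $K$ large, this has probability at most $Ck/K^2$. Let $D\to0$ and then $K\to\infty$. \qed

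\section{Rare mutations}\label{sec:rare}

We now prove Theorem~\ref{rare}. We call $h_t(x)$ the \emph{level} at $x$. Levels never decrease as we follow a lineage forwards in time. In this section constants may also depend on $s$.

\subsection{Comparison with two types}

Attach a uniform variable $U\in[0,1]$ to each event. Choose the second potential parent if and only if $U<\tanh((H_2-H_1)/2)$. The potential parents are exchangeable, so this does not alter the law of the process. Call the event \emph{selective} if $U<\tanh(s/2)$. The level of the parent is always at least that of the first potential parent. At a selective event, it is the larger of the two levels.

Given an interval $I$ at some time, let $I_t$ evolve as follows. The ball of an event is added to $I_t$ if $z_1\in I_t$, or if the event is selective and $z_2\in I_t$. Otherwise the ball is removed. This is the two-type process of \citet{EFS}. By the preceding remarks:
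\begin{equation}\label{dominate}
\text{if the level is at least $k$ on $I$, then it remains at least $k$ on $I_t$.}
\end{equation}

As in Lemma~\ref{clones}, $I_t$ is an interval. Until it is empty, its endpoints coincide with those of the processes started from the two half-lines whose intersection is $I$. These endpoints are compound Poisson processes with bounded jumps.

If a fraction $\alpha$ of a ball lies in the half-line, then the expected advance of the endpoint is $2r\tanh(s/2)\,\alpha(1-\alpha)$. Averaging over $\alpha$ and $r$ shows that the drifts are $\pm v$, with $v$ as in \eqref{rhov}. A long interval therefore survives with high probability. Any interval has a positive chance of becoming long, so $\pi(r)>0$.

For an event $e$, let $I^e_t$ be the process started from its ball. Call $e$ \emph{successful} if $I^e_t$ never becomes empty. Success does not depend on which events are mutant. The successful events form a stationary ergodic point process of intensity $\rho_0=\rho/u$. Now keep only the mutant ones, and multiply space and time by $\sqrt u$. By R\'enyi's thinning theorem \citep[Section~11.3]{DVJ}, they converge to a Poisson process of intensity $\rho_0$.

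\subsection{A single block of time}

Fix $K\ge1$ and set $T=K/\sqrt u$. By Lemma~\ref{chains}, there is a constant $C_1>v$ such that, with probability tending to one, all lineages from $[0,T]\times\{T\}$ stay in the box $[-C_1T,C_1T]\times[0,T]$. Let $G$ be the largest number of mutant events on any one of these lineages.

In the limiting Poisson process, let $\mathcal N_K$ be the largest number of points of $[-C_1K,C_1K]\times(0,K)$ that lie on a $v$-Lipschitz path. Let $\mathcal N'_K$ be the corresponding maximum over paths that end at $(0,K)$. By scaling, $\mathcal N'_K$ has the law of $\mathcal H_{K\sqrt{2\rho_0v}}$.

\begin{lemma}\label{block}
Let $u\to0$, and allow an arbitrary initial profile $h_0$.
\begin{enumerate}
\item For every $j$, $\limsup_u\sup_{h_0}\P(G\ge j)\le\P(\mathcal N_K+2\ge j)$.
\item There are $X$ and $G'\ge0$, determined by the events in $(0,T]$, such that $h_T(0)\ge h_0(X)+G'$. For every $j$, $\liminf_u\P(G'\ge j)\ge\P(\mathcal N'_K\ge j)$.
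\item If $h_0\equiv0$, then $h_T(0)$ converges in distribution to $\mathcal N'_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=u^{-1/3}$, so that $\sqrt T\ll\delta\ll T$. The expected number of mutant events in the box is bounded. We claim that, with probability tending to one uniformly in $h_0$, these events have the following properties.
\begin{itemize}
\item[(a)] Their times differ from each other, and from $T$, by at least $\delta$.
\item[(b)] For each of them, say $e$, with centre $x$ and radius $r$, the process $I^e$ either survives for ever or dies within time $\delta$. The half-line endpoints started at the time of $e$ from $x\pm r$ and from $x\pm\delta$ stay within $\delta/4$ of their means up to time $T$.
\item[(c)] None is centred within $2\delta$ of an endpoint of the clone of an earlier one.
\end{itemize}
For (a), use a first moment bound. For (b), note that the future of an event is independent of its being mutant, and use Doob's inequality. For (c), a clone has at most two endpoints, which are adapted processes. The expected number of violations is therefore at most $C\,uT^2\cdot u\delta T$, which tends to zero. Assume that (a)--(c) hold.

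Let $e_1,e_2,e_3$ be consecutive mutant events on a lineage, with centres $x_i$ and times $t_i$. Let $k$ be the level of $e_1$, so that $e_2$ has level $k+1$. The parent of $e_2$ lies in the clone of $e_1$. By (c), so does all of $[x_2-\delta,x_2+\delta]$, and the level there is at least $k$. By (b), the two-type process started from this interval contains the $2\mathcal R$-neighbourhood of $I^{e_2}_t$ up to time $T$. By \eqref{dominate}, the level is at least $k$ throughout that neighbourhood.

We now show by induction that the lineage stays in $I^{e_2}$ until time $t_3$. Consider an event on the lineage between $e_2$ and $e_3$, whose parent is in $I^{e_2}$ and has level $k+1$. If the parent is the first potential parent, then the ball is added to $I^{e_2}$. Otherwise the first potential parent has a lower level. That level is at least $k$, so the types differ by exactly $s$ and the event must be selective. Again the ball is added.

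It follows from (a) and (b) that $e_2$ is successful, and that
\begin{equation}\label{cone}
|x_3-x_2|\le v(t_3-t_2)+\delta .
\end{equation}
So the mutant events on a lineage, other than the first and the last, are successful and consecutive ones satisfy \eqref{cone}. We have $\delta\sqrt u\to0$, and almost surely no two limiting Poisson points are joined by a line of speed exactly $v$. This proves 1.

Next, let $G'$ be the greatest length of a sequence of mutant events with two properties. The ball of each lies in the process $I^e$ of the previous one, and the origin lies in the process of the last one at time $T$. Choose a longest such sequence. From its first event, or from $(0,T)$ if $G'=0$, follow first potential parents back to time $0$, and let $X$ be the position reached. Then \eqref{dominate} gives $h_T(0)\ge h_0(X)+G'$. By (b), any sequence of successful mutant events in the box qualifies if consecutive terms, and the final point $(0,T)$, satisfy \eqref{cone} with $-\delta$ in place of $\delta$. This proves 2.

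If $h_0\equiv0$, the level is at least $0$ everywhere. The argument for \eqref{cone} then applies to the first mutant event of a lineage too. It also applies to the last, with $(0,T)$ in the role of $e_3$. Together with 2, this proves 3.
\end{proof}

\subsection{Proof of Theorem~\ref{rare}}

The second assertion is part 3 of Lemma~\ref{block}. (The restriction $K\ge1$ played no role in its proof.)

For the lower bound on $V_t$, apply part 2 from time $t$. Since $X$ is independent of $h_t$, translation invariance gives $m(t+T)\ge m(t)+s\,\E G'$. Hence
\[
\liminf_{u\to0}\ \liminf_{t\to\infty}\ \frac{V_t}{s\sqrt u}\ge\frac{\E\mathcal N'_K}K .
\]
As $\mathcal H_\tau/\tau\to1$ in probability, the right side has limit inferior at least $\sqrt{2\rho_0v}$ when $K\to\infty$.

For the upper bound, fix $\theta>0$ and let $\Psi(t)=\E\sup_{x\in[0,T]}e^{\theta h_t(x)}$. Let $\mathcal L$ be the length of the longest chain in $(t,t+T]$ whose last ball meets $[0,T]$, and put $j=\lceil2\mathcal R\mathcal L/T\rceil$. All lineages from $[0,T]$ stay in a union of $2j+1$ translates of that interval. By Lemma~\ref{chains}, $\P(j\ge i)\le e^{-iT}$ for all $T\ge1$ and all $i$ larger than some constant. Conditioning on $h_t$ and using the Cauchy--Schwarz inequality, we obtain
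\[
\Psi(t+T)\le\Psi(t)\sum_i(2i+1)\,\P(j=i)^{1/2}\,\sup_{h_0}\big(\E e^{2\theta G}\big)^{1/2}\le C\,\Psi(t)\sup_{h_0}\big(\E e^{2\theta G}\big)^{1/2}.
\]
The constant $C$ does not depend on $K$ or $u$.

On $\{j=i\}$, $G$ is at most a Poisson variable of mean $C(i+1)K^2$ that does not depend on $h_0$. The tail bound for $j$ then shows that each exponential moment of $G$ stays bounded as $u\to0$. By part 1 of Lemma~\ref{block} and Jensen's inequality,
\begin{equation}\label{last}
\limsup_{u\to0}\ \limsup_{t\to\infty}\ \frac{V_t}{s\sqrt u}\le\frac{\log C+\frac12\log\E e^{2\theta(\mathcal N_K+2)}}{\theta K}.
\end{equation}

Let $\Lambda_N$ be the length of the longest increasing sequence of Poisson points in a rectangle that contains $N^2$ points on average. \citet{Sep} proved that $\P(\Lambda_N\ge xN)$ decays exponentially in $N$ for $x>2$, at rate $2x\cosh^{-1}(x/2)-2\sqrt{x^2-4}$. Together with the first moment bound $\P(\Lambda_N\ge i)\le N^{2i}/(i!)^2$, this gives
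\[
\limsup_{\theta\downarrow0}\ \limsup_{N\to\infty}\ (\theta N)^{-1}\log\E e^{\theta\Lambda_N}\le2 .
\]
Sort the paths in the definition of $\mathcal N_K$ by the unit intervals in which they begin and end. This gives $O(K^2)$ classes. The paths of one class lie in a parallelogram with sides of speed $\pm v$ and area at most $v(K+2/v)^2/2$. Within it, a linear map turns $v$-Lipschitz paths into increasing ones. So $\mathcal N_K$ is dominated by the maximum of $O(K^2)$ copies of $\Lambda_N$, where $2N=\sqrt{2\rho_0v}\,(K+2/v)$.

Letting $K\to\infty$ and then $\theta\downarrow0$ in \eqref{last} gives the upper bound $\sqrt{2\rho_0v}$. Since $\rho=u\rho_0$, the proof is complete. \qed

\section{Open questions}\label{sec:open}

Theorem~\ref{main} identifies the exponent, but leaves a gap of $\sqrt{\log(1/D)}$. We do not know whether this factor is an artefact of our union bounds or a real effect of rare large steps in fitness. We have not shown that $V_t$ converges as $t\to\infty$. Nor have we proved that the genealogy ceases to be neutral at the time scale $D^{-1/2}$, although we expect this.

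For $\upsilon<1$ on the line, and in the plane, our upper bounds are probably not sharp. In the plane we have placed the exponent between $5/8$ and $2/3$, and we expect the value $2/3$. The loss comes from the crude estimate $W=n$ in Lemma~\ref{size}. Any better bound on the number of contests between a clone and its surroundings would improve Theorem~\ref{general} through Proposition~\ref{key}.

Finally, we obtain Tracy--Widom fluctuations only after letting $u\to0$. Whether they hold at a fixed mutation rate is an instance of the KPZ universality conjecture, and remains open.

\end{document}
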